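\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bav}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
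\numberwithin{equation}{section}

\title{Multilinear matrix weights in several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the matrix weights for which multilinear Calder\'on--Zygmund
operators on product spaces, with any number of parameters, have bounded tensor
product extensions. The same weights characterize the boundedness of the
multilinear strong maximal operator. The singular integral bounds come from a
general principle: a multilinear operator that satisfies the scalar multilinear
Muckenhoupt bounds for one tuple of exponents satisfies the matrix weighted bounds
for all tuples, including the quasi-Banach range and infinite input exponents. No
kernel, sparse bound or dyadic representation is assumed, and the cubes may be
replaced by any Muckenhoupt basis with the reverse H\"older property. The principle
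also holds when the tensor product is replaced by a contraction, such as matrix
multiplication. In the proof we cut the functions according to the position of the
weight in the general linear group. We then sum the resulting scalar estimates using
the exponential volume growth of this group and a Fefferman--Stein inequality with
exponent close to one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three extensions of the Hunt--Muckenhoupt--Wheeden theorem}
By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW73}, the Hilbert transform
is bounded on a weighted Lebesgue space exactly when the averaging operators over
intervals are uniformly bounded there. This theorem has been extended in three
directions, each with its own methods.

The first direction is multilinear. We call $\vec p=(p_1,\ldots,p_m)\in(1,\infty]^m$
\emph{admissible} if $\frac1p:=\sum_j\frac1{p_j}>0$. We write $\av{f}_B$ for the
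average of $f$ over a set $B$, and $\av{f}_{t,B}:=\av{|f|^t}_B^{1/t}$. For a family of
sets $\mc B$ and positive weights $\vec w=(w_1,\ldots,w_m)$, put $w:=\prod_jw_j$ and
\begin{equation}\label{eq:scalarchar}
[\vec w]_{\vec p}:=\sup_{B\in\mc B}\av{w}_{p,B}\prod_{j=1}^m\av{w_j^{-1}}_{p_j',B}.
\end{equation}
Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT09} showed that,
for cubes, this quantity governs the weighted bounds of $m$-linear
Calder\'on--Zygmund operators.

The second direction concerns singular integrals on a product space
$\R^d=\R^{d_1}\times\cdots\times\R^{d_\ell}$. Here the cubes are replaced by the
family $\mc R$ of rectangles $I_1\times\cdots\times I_\ell$, where $I_i$ is a cube in
$\R^{d_i}$. The linear weighted theory is due to R.~Fefferman \cite{Fe88}.

The third direction allows matrix weights. It was developed by Treil and Volberg
\cite{TV97}, Nazarov and Treil \cite{NT96}, Volberg \cite{Vo97}, and Christ and
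Goldberg \cite{CG01,Go03}. The convex body domination of Nazarov, Petermichl, Treil
and Volberg \cite{NPTV17} later became its main tool. The sharp quantitative bounds
are now known to differ from the scalar ones \cite{DPTV24,JQWX26}.

Any two of these directions have been combined.
\begin{itemize}
\item Li, Martikainen and Vuorinen \cite{LMV21} proved the scalar weighted bounds for
multilinear singular integrals on product spaces.
\item Domelevo, Kakaroumpas, Petermichl and Soler i Gibert \cite{DKPS24} treated
linear bi-parameter singular integrals with matrix weights. Vuorinen \cite{Vu24}
bounded the matrix weighted strong maximal operator, and thereby extended the
extrapolation theorem of Bownik and Cruz-Uribe \cite{BC22} to this setting. See also
Cruz-Uribe and \c{S}irin \cite{CS25}.
\item Kakaroumpas and Nieraeth \cite{KN24} introduced multilinear matrix weights and
proved the one-parameter theorem for them.
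\end{itemize}
We know of no result that combines all three, and the existing proofs do not combine
in an evident way. The argument of \cite{KN24} rests on convex body domination,
whereas sparse domination fails already for the scalar strong maximal operator
\cite{BCOR19}. The linear theory can treat one variable at a time, but it uses
maximal inequalities on the individual weighted spaces. These can fail under
\eqref{eq:scalarchar}, because $w_j$ need not satisfy a linear Muckenhoupt condition
with exponent $p_j$.

\subsection{Main result}
A \emph{matrix weight} is a measurable map into $\GL_n=\GL_n(\C)$. Replacing $W$ by
$(W^*W)^{1/2}$ changes none of the norms below, so we do not ask for positivity.
Following \cite{KN24}, we extend an $m$-linear operator $T$ to vector-valued
functions by
\[
\widetilde T(h_1u_1,\ldots,h_mu_m):=T(h_1,\ldots,h_m)\,u_1\otimes\cdots\otimes u_m,
\qquad u_j\in\C^{n_j}.
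\]
For matrix weights $\vec W=(W_1,\ldots,W_m)$ we write $\vec W\in A_{\vec p}(\mc R)$ if
the operators $\vec f\mapsto\ind_R\bigotimes_j\av{f_j}_R$, $R\in\mc R$, are uniformly
bounded from $\prod_jL^{p_j}_{W_j}$ to $L^p_{W_1\otimes\cdots\otimes W_m}$. Here
$\|f\|_{L^p_W}:=\|Wf\|_{L^p}$. Multi-parameter Calder\'on--Zygmund operators are
understood in the sense of \cite{LMV21}, with H\"older continuous kernels.

\begin{TheoremLetter}\label{thm:A}
Let $m,\ell\ge1$ and let $\vec p$ be admissible. Let $W_1,\ldots,W_m$ be matrix
weights on $\R^{d_1}\times\cdots\times\R^{d_\ell}$ such that $\|W_j^{-1}\|$ is locally
$p_j'$-integrable. The following are equivalent:
\begin{enumerate}[(i)]
\item\label{it:A1} for every $m$-linear $\ell$-parameter Calder\'on--Zygmund operator
$T$ there is a constant $C$ such that, for all $f_j\in L^\infty_c(\R^d;\C^{n_j})$,
\[
\big\|(W_1\otimes\cdots\otimes W_m)\widetilde T(\vec f)\big\|_{L^p}
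\le C\prod_{j=1}^m\|W_jf_j\|_{L^{p_j}};
\]
\item\label{it:A2} the strong maximal operator
$\vec f\mapsto\sup_{R\in\mc R}\ind_R(x)\prod_{j=1}^m\av{W_j(x)f_j}_{1,R}$ is bounded
from $\prod_jL^{p_j}_{W_j}$ to $L^p$;
\item\label{it:A3} $\vec W\in A_{\vec p}(\mc R)$.
\end{enumerate}
\end{TheoremLetter}

The case $\ell=1$ is the main theorem of \cite{KN24}. Our proof of
\ref{it:A3}$\Rightarrow$\ref{it:A1} uses nothing about $T$ except its scalar weighted
bounds, and it uses very little about rectangles or about the tensor product. We now
state the general result.

\subsection{General operators, bases and products}\label{sub:general}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. A \emph{basis} is a countable
family $\mc B$ of sets of positive finite measure. Put
$Mh:=\sup_{B\in\mc B}\av{h}_{1,B}\ind_B$ and, for a positive weight $v$,
\[
[v]_{A_s}:=\sup_{B\in\mc B}\av{v}_{1,B}\av{v^{-1}}_{\frac1{s-1},B}.
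\]

\begin{definition}\label{def:regular}
The basis $\mc B$ is \emph{regular} if for all $1<s<\infty$ and $K\ge1$ there are
$C,\varepsilon>0$ such that every weight with $[v]_{A_s}\le K$ satisfies
\begin{align}
\int(Mh)^sv\dd\mu&\le C\int|h|^sv\dd\mu&&\text{for all }h,\label{eq:B1}\\
\av{v}_{1+\varepsilon,B}&\le C\av{v}_{1,B}&&\text{for all }B\in\mc B.\label{eq:B2}
\end{align}
\end{definition}

Both conditions involve only scalar weights and are linear. Cubes and rectangles
satisfy them.

Next, fix integers $n_{ij}\ge1$ for $0\le i<j\le m$, and put
\[
\mc V_j:=\bigotimes_{i<j}\C^{n_{ij}}\otimes\bigotimes_{k>j}\C^{n_{jk}},
\qquad j=0,\ldots,m.
\]
For $1\le i<j$ the factor $\C^{n_{ij}}$ occurs in both $\mc V_i$ and $\mc V_j$. The
\emph{contraction} $\beta:\mc V_1\times\cdots\times\mc V_m\to\mc V_0$ forms the tensor
product of its arguments and pairs these two occurrences by
$u\cdot v:=\sum_au_av_a$. The factors $\C^{n_{0j}}$ remain. We define
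\[
T_\beta(h_1u_1,\ldots,h_mu_m):=T(h_1,\ldots,h_m)\,\beta(u_1,\ldots,u_m).
\]
A family of matrix weights $W=(W_{ij})$, with $W_{ij}:\Omega\to\GL_{n_{ij}}$, gives an
output weight and $m$ input weights,
\begin{equation}\label{eq:weights}
\mb W_0:=\bigotimes_{k>0}W_{0k},\qquad
\mb W_j:=\bigotimes_{i<j}W_{ij}\otimes\bigotimes_{k>j}W_{jk}^{-\top}
\quad(1\le j\le m).
\end{equation}
Here $A^{-\top}$ is the inverse of the transpose. We write $W\in A_{\vec p}(\mc B)$ if
$\|\mb W_j^{-1}\|\in L^{p_j'}(B)$ for all $j\ge1$ and $B\in\mc B$, and
\[
[W]_{\vec p}:=\sup_{B\in\mc B}\big\|\vec f\mapsto
\ind_B\,\beta(\av{f_1}_B,\ldots,\av{f_m}_B)\big\|_{\prod_jL^{p_j}_{\mb W_j}\to
L^p_{\mb W_0}}<\infty.
\]
The associated maximal operator is
\[
\mc M_W(\vec f)(x):=\sup_{B\in\mc B}\frac{\ind_B(x)}{\mu(B)^m}\int_{B^m}
\big|\mb W_0(x)\beta(f_1(y_1),\ldots,f_m(y_m))\big|\dd\mu^m(\vec y).
\]

\begin{example}\label{ex:contractions}
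If $n_{ij}=1$ and $W_{ij}=1$ for $i\ge1$, then $\beta$ is the tensor product and we
recover the objects in Theorem~\ref{thm:A}.

For $m=2$, a general contraction is the multiplication of matrices $F$ and $G$. After
renaming the weights, the three norms are those of $V_0FV_1^{-1}$, $V_1GV_2^{-1}$ and
$V_0FGV_2^{-1}$. This case does not follow from the first, since the weight $V_1$
cancels in the output. For instance, on $\R$ take $p_1=p_2=4$, $V_0=V_2=1$ and
$V_1=\mathrm{diag}(|x|^a,|x|^{-a})$. By Proposition~\ref{prop:averages} this family
belongs to $A_{\vec p}$ for $|a|<\frac34$. The tensor product of the two input weights
is locally $p$-integrable only for $|a|<\frac14$.
\end{example}

Let $\mc L$ be a linear space of bounded functions, each supported on a set of finite
measure, that is stable under multiplication by indicator functions. On $\R^d$ we
take $\mc L=L^\infty_c$.

\begin{TheoremLetter}\label{thm:B}
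Let $\mc B$ be a regular basis, let $\beta$ be a contraction, let $\vec p$ be
admissible, and let $W\in A_{\vec p}(\mc B)$.
\begin{enumerate}[(a)]
\item\label{it:B1} For all measurable $f_j:\Omega\to\mc V_j$ we have
$\|\mc M_W(\vec f)\|_{L^p}\le C\prod_j\|\mb W_jf_j\|_{L^{p_j}}$.
\item\label{it:B2} Let $T:\mc L^m\to L^0(\Omega)$ be $m$-linear. Suppose that for one
admissible $\vec q$ and one increasing function $\phi$ we have
\begin{equation}\label{eq:hyp}
\|wT(\vec h)\|_{L^q}\le\phi([\vec w]_{\vec q})\prod_{j=1}^m\|w_jh_j\|_{L^{q_j}}
\end{equation}
for all $\vec h\in\mc L^m$ and all scalar weights with $[\vec w]_{\vec q}<\infty$. Then,
for all $f_j\in\mc L\otimes\mc V_j$,
\[
\|\mb W_0T_\beta(\vec f)\|_{L^p}\le C\prod_{j=1}^m\|\mb W_jf_j\|_{L^{p_j}}.
\]
\end{enumerate}
The constants depend only on $\mc B$, $m$, the $n_{ij}$, $\vec p$ and an upper bound
for $[W]_{\vec p}$, and in \ref{it:B2} also on $\vec q$ and $\phi$.
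\end{TheoremLetter}

Thus every scalar multilinear theorem of the form \eqref{eq:hyp}, for any regular
basis, has a matrix weighted version. Part \ref{it:B1} shows that the matrix maximal
inequality, which is a hypothesis on the basis in \cite{CS25}, follows from the scalar
conditions \eqref{eq:B1} and \eqref{eq:B2}. Contractions also supply the duality that
the tensor product lacks. The adjoints of a tensor product extension are not tensor
product extensions, but they are extensions along contractions.

Theorem~\ref{thm:B} is qualitative. We do not track the dependence on $[W]_{\vec p}$,
and we do not improve the explicit one-parameter bounds of \cite{KN24}. We also do not
treat hypotheses with a limited range of exponents.

\subsection{The method}
We cut each $f_j$ into pieces on which $\mb W_j$ is comparable to a constant matrix.
For one tuple of pieces, a constant change of basis reduces the estimate to a scalar
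weighted one. The difficulty is that there are infinitely many tuples, so that we must
add these estimates in $\ell^1$, where vector-valued maximal inequalities fail.

Two facts overcome this. First, the reverse H\"older inequality lets us multiply each
piece by $e^{a\rho}$ for a small $a>0$, where $\rho$ is the distance in $\GL_n$ between
the weight and the constant matrix. Second, balls in $\GL_n$ grow at most
exponentially. Hence the factors $e^{-a\rho}$ are $r'$-summable when $r'$ is large, and
H\"older's inequality replaces $\ell^1$ by $\ell^r$ with $r>1$ close to $1$. The maximal
inequality in $\ell^r$ then yields majorants of the pieces that are summable and that
produce scalar weights satisfying \eqref{eq:scalarchar}.

Several ingredients are borrowed. The iteration algorithm, and its use for
vector-valued inequalities, are due to Rubio de Francia \cite{Ru84}.
Section~\ref{sec:exponents} is an extrapolation argument in the tradition of
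\cite{LMO20,Ni19,LMV21} for scalar weights and \cite{BC22} for linear matrix weights.
The use of the reverse H\"older inequality in Lemma~\ref{lem:scalarN} goes back to
\cite{CG01,Go03}, and Lemma~\ref{lem:carleson} replaces the stopping time argument of
\cite[Lemma~3.3]{Go03}. An earlier principle that derives new estimates from the
weighted bounds of an arbitrary operator is the commutator theorem of \cite{ABKP93}.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} records the facts we need about bases, contractions and
the geometry of $\GL_n$.
\item Section~\ref{sec:averaging} describes the class $A_{\vec p}(\mc B)$ through
constant reference matrices.
\item Section~\ref{sec:maximal} proves scalar and $\ell^r$-valued bounds for an
auxiliary maximal operator.
\item Section~\ref{sec:exponents} shows that the choice of exponents is immaterial.
\item Section~\ref{sec:transfer} passes from scalar to matrix weights for one tuple of
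exponents.
\item Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:A}
and~\ref{thm:B}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $\mc B$ is a regular basis. We write $|u|$ for the Euclidean norm of a
vector or tensor, and $\|A\|$ for the operator norm of a linear or multilinear map.
Pointwise inequalities between functions hold almost everywhere.

The constants implied by $\lesssim$ may depend on the basis, on $m$, on the sizes of
the matrices, on the exponents, on $\phi$, and on upper bounds for the weight constants
in the hypotheses. They never depend on the set $B$, on the functions being estimated,
or on the indices $z$ introduced below.

\subsection{Rectangles}\label{sub:rectangles}
To make $\mc R$ countable we use rectangles with rational vertices. Every rectangle is
contained in such a rectangle of comparable measure, so this affects only constants.

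The basis $\mc R$ is regular; see \cite[Section~IV.6]{GR85}. Indeed, if
$[v]_{A_s}\le K$, then $v$ satisfies the same condition in each variable separately.
Since $M$ is dominated by the composition of the $\ell$ one-parameter maximal
operators, \eqref{eq:B1} follows. Bisecting all sides of a rectangle gives rectangles
in $\mc R$, so the usual stopping time proof of \eqref{eq:B2} applies.

\subsection{Contractions}
Let $\Gamma:=\prod_{i<j}\GL_{n_{ij}}$. For $A=(A_{ij})\in\Gamma$, define $\pi_j(A)$ by
the formulas \eqref{eq:weights}, so that $\mb W_j=\pi_j(W)$. Each $\pi_j$ is a group
homomorphism. Since $L^{-\top}u\cdot Lv=u\cdot v$ for invertible $L$, we have
\begin{equation}\label{eq:equivariant}
\beta(\pi_1(A)u_1,\ldots,\pi_m(A)u_m)=\pi_0(A)\beta(u_1,\ldots,u_m).
\end{equation}
Testing on basis tensors shows that the range of $\beta$ spans $\mc V_0$, and that no
nonzero $u_j\in\mc V_j$ makes $\beta$ vanish identically in the other variables. As the
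spaces are finite dimensional, for linear maps $L_j$ on $\mc V_j$ this gives
\begin{equation}\label{eq:nondeg}
\|L_0\|\lesssim\|L_0\beta\|,\qquad
\|L_j\|\lesssim\|\beta(\,\cdot\,,\ldots,L_j\,\cdot\,,\ldots,\,\cdot\,)\|
\quad(j\ge1).
\end{equation}

For $0\le j\le m$ we put
\[
\kappa_j(A):=\prod_{i<j}\|A_{ij}^{-1}\|\prod_{k>j}\|A_{jk}\|,\qquad
\sigma_j(A):=\prod_{i<j}\|A_{ij}\|^{-1}\prod_{k>j}\|A_{jk}\|.
\]
The operator norm is multiplicative on tensor products. Hence
$\kappa_0(A)=\sigma_0(A)=\|\pi_0(A)\|$, and $\kappa_j(A)=\|\pi_j(A^{-1})\|$ for $j\ge1$.

\begin{lemma}\label{lem:algebra}
For $A,A'\in\Gamma$ and $0\le j\le m$ the following hold:
\begin{enumerate}[(a)]
\item\label{it:alg1} $\kappa_j(A^{-1})\le\prod_{i\ne j}\kappa_i(A)$;
\item\label{it:alg2} $\prod_{i=0}^m\sigma_i(A)=1$ and
$\sigma_j(AA')\le\kappa_j(A)\sigma_j(A')$;
\item\label{it:alg3} if $A_{ij}=A'_{ij}$ for all $i<j$, then
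$\kappa_j(A)\le\kappa_j(A')\kappa_j(A'^{-1})\,\sigma_j(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c(L):=\|L\|\|L^{-1}\|\ge1$. The right-hand side of \ref{it:alg1} equals the
left-hand side times the product of $c(A_{ik})$ over the pairs with $j\notin\{i,k\}$.

In $\prod_i\sigma_i(A)$, each $\|A_{ik}\|$ occurs once in the numerator and once in the
denominator. The inequality in \ref{it:alg2} follows from
$\|L^{-1}\|^{-1}\|L'\|\le\|LL'\|\le\|L\|\|L'\|$.

Finally, $\kappa_j(A)/\sigma_j(A)=\prod_{i<j}c(A_{ij})$, while
$\kappa_j(A')\kappa_j(A'^{-1})=\prod_{i<j}c(A'_{ij})\prod_{k>j}c(A'_{jk})$. This gives
\ref{it:alg3}.
\end{proof}

\subsection{Volume growth in the general linear group}
The formula
\[
\dist(A,A'):=\log\max\big(\|AA'^{-1}\|,\|A'A^{-1}\|\big)
\]
defines a right-invariant pseudometric on $\GL_n$. We fix a set $Z\subseteq\GL_n$ that
is maximal subject to $\dist(z,z')\ge1$ for distinct $z,z'\in Z$. Every matrix is then
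at distance less than $1$ from a point of $Z$.

\begin{lemma}\label{lem:growth}
For $A\in\GL_n$ and $R\ge0$, at most $(3e^{2R})^{2n^2}$ points of $Z$ lie within
distance $R$ of $A$. In particular $Z$ is countable, and for $b>4n^2$,
\begin{equation}\label{eq:growth}
\sup_{A\in\GL_n}\sum_{z\in Z}e^{-b\dist(A,z)}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By right invariance it suffices to count a $1$-separated set of matrices with
$\|z\|,\|z^{-1}\|\le e^R$. If two of them satisfied $\|z-z'\|\le e^{-R}$, then
$\|zz'^{-1}\|\le2$ and $\|z'z^{-1}\|\le2$, which is impossible as $\log2<1$. So these
matrices are $e^{-R}$-separated in a ball of radius $e^R$ in a normed space of real
dimension $2n^2$. Comparing volumes bounds their number by $(1+2e^{2R})^{2n^2}$.
Summing over integer $R$ gives \eqref{eq:growth}.
\end{proof}

\section{Averaging operators}\label{sec:averaging}

Given an admissible $\vec p$, we write $t_0:=p$ and $t_j:=p_j'$ for $j\ge1$. These
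exponents are finite, and $\sum_{j=0}^m1/t_j=m$.

\subsection{Reference matrices}
The following description of $A_{\vec p}(\mc B)$ is the only one we use. For the tensor
product it is close to the descriptions by reducing operators in
\cite[Section~3]{KN24}.

\begin{proposition}\label{prop:averages}
We have $W\in A_{\vec p}(\mc B)$ if and only if there are a constant $K$ and elements
$W_B\in\Gamma$ such that
\begin{equation}\label{eq:reference}
\bav{\kappa_j(WW_B^{-1})}_{t_j,B}\le K,\qquad B\in\mc B,\quad0\le j\le m.
\end{equation}
One can take $K\lesssim[W]_{\vec p}$. Conversely, \eqref{eq:reference} gives
$[W]_{\vec p}\lesssim K^{m+1}$. The implied constants do not depend on $W$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:reference} holds, and put $g_j:=|\mb W_jf_j|$. Applying
\eqref{eq:equivariant} with $A=W_B$, we obtain
\begin{equation}\label{eq:pointwise}
\big|\mb W_0(x)\beta(f_1(y_1),\ldots,f_m(y_m))\big|
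\le\|\beta\|\,\kappa_0(W(x)W_B^{-1})\prod_{j=1}^m\kappa_j(W(y_j)W_B^{-1})g_j(y_j).
\end{equation}
Average in $\vec y\in B^m$, use H\"older's inequality in each $y_j$, and take the
$L^p(B)$ norm in $x$. This gives $[W]_{\vec p}\le\|\beta\|K^{m+1}$. The integrability of
$\mb W_j^{-1}$ is also contained in \eqref{eq:reference}.

Conversely, let $W\in A_{\vec p}(\mc B)$ and fix $B$. For $j\ge1$, the map
$\xi\mapsto\av{\mb W_j^{-\top}\xi}_{t_j,B}$ is a norm on $\mc V_j$. By John's ellipsoid
theorem it is comparable to $|P_j^\top\xi|$ for an invertible matrix $P_j$. Taking for
$\xi$ the columns of $P_j^{-\top}$ gives
\begin{equation}\label{eq:john}
\bav{\|P_j^{-1}\mb W_j^{-1}\|}_{t_j,B}\lesssim1.
\end{equation}
By the duality of $L^{p_j}$ and $L^{t_j}$, the same norm equals $\sup|u\cdot\xi|$ over
all $u$ in the convex balanced set
$\{\av{f}_B:\av{\mb W_jf}_{p_j,B}\le1\}$. This set therefore contains $cP_ju$ for all
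$|u|\le1$, where $c>0$ depends only on the dimension. We test the averaging operator on
the corresponding functions, with $u$ running through an orthonormal basis. It follows
that
\[
\nu(x):=\big\|\mb W_0(x)\beta(P_1\,\cdot\,,\ldots,P_m\,\cdot\,)\big\|
\quad\text{satisfies}\quad\av{\nu}_{p,B}\lesssim[W]_{\vec p}.
\]

By Chebyshev's inequality there is a point $y\in B$ with $\nu(y)\lesssim[W]_{\vec p}$
and $\|P_j^{-1}\mb W_j(y)^{-1}\|\lesssim1$ for all $j\ge1$. Put $W_B:=W(y)$ and
$L_j:=\mb W_j(y)P_j$, so that $\|L_j^{-1}\|\lesssim1$. By \eqref{eq:equivariant} we have
$\nu(y)=\|\beta(L_1\,\cdot\,,\ldots,L_m\,\cdot\,)\|$. Hence \eqref{eq:nondeg} gives
\[
\|L_j\|\lesssim\nu(y)\prod_{i\ne j}\|L_i^{-1}\|\lesssim[W]_{\vec p}.
\]
For $j\ge1$ we conclude that
\[
\kappa_j(W(x)W_B^{-1})=\|\mb W_j(y)\mb W_j(x)^{-1}\|
\lesssim[W]_{\vec p}\|P_j^{-1}\mb W_j(x)^{-1}\|,
\]
and \eqref{eq:john} gives \eqref{eq:reference}. For $j=0$, \eqref{eq:nondeg} and
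\eqref{eq:equivariant} give
\[
\kappa_0(W(x)W_B^{-1})\lesssim\|\mb W_0(x)\mb W_0(y)^{-1}\beta\|
=\big\|\mb W_0(x)\beta(P_1L_1^{-1}\,\cdot\,,\ldots,P_mL_m^{-1}\,\cdot\,)\big\|
\lesssim\nu(x).
\]
This proves \eqref{eq:reference} in the remaining case.
\end{proof}

\subsection{Tame systems}
We shall modify the weights several times, so we isolate the property that survives.
It is a form of the $A_{t,\infty}$ condition of \cite{NT96,Vo97}.

\begin{definition}\label{def:tame}
Let $U$ be a matrix weight, let $0<t<\infty$, and let $(U_B)_{B\in\mc B}$ be invertible
\emph{reference matrices}. The pair $(U,t)$ is \emph{tame} if there are $K,\delta>0$
such that, for all $B\in\mc B$,
\[
\bav{\|UU_B^{-1}\|}_{t,B}\le K,\qquad\bav{\|U_BU^{-1}\|}_{\delta,B}\le K.
\]
A \emph{tame system} is a finite family of tame pairs $(U_i,t_i)$, possibly of different
sizes. Its \emph{gauge} is the family of functions
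\[
D_B(x):=\max\Big(1,\ \max_i\|U_i(x)U_{i,B}^{-1}\|^{t_i}\Big),\qquad x\in B.
\]
\end{definition}

Implied constants may depend on $K$, $\delta$ and the number of pairs.

Let $W\in A_{\vec p}(\mc B)$. Put $U_0:=\mb W_0$ and $U_j:=\mb W_j^{-\top}$ for $j\ge1$,
and form the reference matrices from $W_B$ in the same way. Then
\begin{equation}\label{eq:systemofW}
\|U_j(x)U_{j,B}^{-1}\|=\kappa_j(W(x)W_B^{-1}),\qquad
\|U_j(x)U_j(y)^{-1}\|=\kappa_j(W(x)W(y)^{-1}).
\end{equation}
By \eqref{eq:reference}, Lemma~\ref{lem:algebra}\ref{it:alg1} and H\"older's inequality,
the pairs $(U_j,t_j)$ are tame with $\delta=1/m$. We call them \emph{the system of $W$}.

\begin{lemma}\label{lem:RH}
Let $(U,t)$ be tame and put $s:=1+t/\delta$. For every invertible matrix $A$, the scalar
weight $v=\|UA\|^t$ satisfies $[v]_{A_s}\le K^{2t}$. Moreover, for some $\varepsilon>0$
the pair $(U,(1+\varepsilon)t)$ is tame with the same reference matrices.
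\end{lemma}

\begin{proof}
On $B$ we have
$\|U_BU^{-1}\|^{-1}\|U_BA\|\le\|UA\|\le\|UU_B^{-1}\|\|U_BA\|$, which gives the first
claim. For the second, take $A=U_B^{-1}$ and apply \eqref{eq:B2} on the set $B$.
\end{proof}

\section{An auxiliary maximal operator}\label{sec:maximal}

Throughout this section we fix a tame system with gauge $(D_B)$. For $1<s<\infty$ and
$\alpha\ge0$ we define
\[
N_s\alpha:=\sup_{B\in\mc B}\ind_B\,D_B^{1/s}\bav{D_B^{1/s'}\alpha}_B.
\]
The goal of the section is the following Fefferman--Stein inequality.

\begin{theorem}\label{thm:FS}
If $1<r<s<\infty$, then for every countable family of functions $\alpha_z\ge0$,
\[
\Big\|\Big(\sum_z(N_s\alpha_z)^r\Big)^{1/r}\Big\|_{L^s}
\lesssim\Big\|\Big(\sum_z\alpha_z^r\Big)^{1/r}\Big\|_{L^s}.
\]
\end{theorem}

We first prove the bound for a single function and then construct suitable majorants.

\subsection{The scalar bound}
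The next lemma needs no covering or stopping time argument. We group the sets $B$
according to the position of their reference matrices, and apply \eqref{eq:B1} to each
group.

\begin{lemma}\label{lem:carleson}
For all numbers $\lambda_B\ge0$,
\[
\int\sup_B\lambda_BD_B\ind_B\dd\mu\lesssim\int\sup_B\lambda_B\ind_B\dd\mu.
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $D_B$ replaced by $\|UU_B^{-1}\|^t$ for one tame pair
$(U,t)$. Put $\Phi:=\sup_B\lambda_B\ind_B$, and let $s$ be as in Lemma~\ref{lem:RH}. By
Chebyshev's inequality there is an $R\lesssim1$ such that $\dist(U(x),U_B)\le R-1$ on at
least half of each $B$. For $z\in Z$ put
\[
E_z:=\{x\in\Omega:\dist(U(x),z)\le R\},\qquad v_z:=\|Uz^{-1}\|^t.
\]
By Lemma~\ref{lem:growth} the sets $E_z$ have bounded overlap.

Given $B$, choose $z\in Z$ with $\dist(U_B,z)\le1$. Then $E_z$ contains at least half of
$B$, and $\Phi\ge\lambda_B$ on $B$. So on $B$ we have
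\[
\lambda_B\le2^sM(\ind_{E_z}\Phi^{1/s})^s,\qquad\|UU_B^{-1}\|^t\le e^tv_z.
\]
The weights $v_z$ belong to $A_s$ uniformly, by Lemma~\ref{lem:RH}, and $v_z\le e^{Rt}$
on $E_z$. Therefore \eqref{eq:B1} gives
\begin{align*}
\int\sup_B\lambda_B\|UU_B^{-1}\|^t\ind_B\dd\mu
&\lesssim\sum_{z\in Z}\int M(\ind_{E_z}\Phi^{1/s})^sv_z\dd\mu\\
&\lesssim\sum_{z\in Z}\int_{E_z}\Phi v_z\dd\mu\lesssim\int\Phi\dd\mu.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:scalarN}
For $1<s<\infty$ we have $\|N_s\alpha\|_{L^s}\lesssim\|\alpha\|_{L^s}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:RH}, $\av{D_B}_{1+\varepsilon,B}\lesssim1$ for some $\varepsilon>0$.
Define $u\in(1,s)$ by $u'=(1+\varepsilon)s'$. H\"older's inequality gives
$\av{D_B^{1/s'}\alpha}_B\lesssim\av{\alpha}_{u,B}$. Now apply Lemma~\ref{lem:carleson}
with $\lambda_B=\av{\alpha}_{u,B}^s$, and then \eqref{eq:B1} with $v=1$:
\[
\int(N_s\alpha)^s\dd\mu\lesssim\int M(\alpha^u)^{s/u}\dd\mu\lesssim\int\alpha^s\dd\mu.
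\qedhere
\]
\end{proof}

\subsection{Majorants}
We use the Rubio de Francia algorithm in the following form. Suppose that $N_s$ has norm
at most $C_0$ on a Banach lattice of functions, or of families of functions on which it
acts termwise. For $\alpha^0\ge0$ in this lattice, put
$\alpha:=\sum_{k\ge0}(2C_0)^{-k}N_s^k\alpha^0$. Then
\begin{equation}\label{eq:RdF}
\alpha^0\le\alpha,\qquad\|\alpha\|\le2\|\alpha^0\|,\qquad N_s\alpha\le2C_0\alpha.
\end{equation}
If a function $\alpha$ is positive and finite and satisfies $N_s\alpha\lesssim\alpha$,
then by the definition of $N_s$,
\begin{equation}\label{eq:A1}
\alpha_B:=\bav{D_B^{1/s'}\alpha}_B\in(0,\infty)\qquad\text{and}\qquad
D_B^{1/s}\alpha_B\lesssim\alpha\ \text{ on }B.
\end{equation}

\begin{lemma}\label{lem:majorant}
Let $0<\theta<1$ and let $G_0\ge0$ satisfy $\int G_0\dd\mu\lesssim1$. There are a
positive finite function $G\ge G_0$ with $\int G\dd\mu\lesssim1$, and numbers $G_B>0$,
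with the following properties.
\begin{enumerate}[(a)]
\item\label{it:maj1} $D_B\lesssim G/G_B$ on $B$.
\item\label{it:maj2} Let $(U,t)$ be a pair of the system, or the constant scalar pair
$(1,1)$. If $(1-\theta)t\le\tau<\infty$, then $(UG^{1/\tau-1/t},\tau)$ is tame with
reference matrices $U_BG_B^{1/\tau-1/t}$.
\end{enumerate}
All constants are independent of $G_0$.
\end{lemma}

\begin{proof}
After adding a positive function of integral $1$, we may assume that $G_0>0$. Apply
\eqref{eq:RdF} on $L^s$, with $s=1/\theta$ and $\alpha^0=G_0^\theta$. Put $G:=\alpha^s$
and $G_B:=\alpha_B^s$. Then \eqref{eq:A1} gives \ref{it:maj1}, and it also gives
$\av{D_B^{1-\theta}(G/G_B)^\theta}_B=1$. Since $G/(G_BD_B)\gtrsim1$ on $B$, it follows
that
\begin{equation}\label{eq:moments}
\bav{D_B^{1-\gamma}(G/G_B)^\gamma}_B\lesssim1\qquad\text{for every real }\gamma\le\theta.
\end{equation}

Let $\widetilde U$ and $\widetilde U_B$ be the weight and the reference matrices in
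\ref{it:maj2}, and put $\gamma:=1-\tau/t\le\theta$. Then
\[
\|\widetilde U\widetilde U_B^{-1}\|^\tau=\|UU_B^{-1}\|^\tau(G/G_B)^\gamma
\le D_B^{1-\gamma}(G/G_B)^\gamma,
\]
so \eqref{eq:moments} gives the first condition of Definition~\ref{def:tame}. For the
second we have
$\|\widetilde U_B\widetilde U^{-1}\|=\|U_BU^{-1}\|(G/G_B)^{1/t-1/\tau}$. Since
$G/G_B\gtrsim1$ on $B$ and $\av{G/G_B}_{\theta,B}\le1$, H\"older's inequality bounds a
fixed positive moment of this product.
\end{proof}

\subsection{The vector-valued bound}
\begin{proof}[Proof of Theorem~\ref{thm:FS}]
We may assume that the family is finite and that each $\alpha_z$ is in $L^s$. Put
$\theta:=1-r/s$, so that $(s/r)'=1/\theta$. By duality there is a $G_0\ge0$ with
$\int G_0\dd\mu\le1$ and
\[
\Big\|\Big(\sum_z(N_s\alpha_z)^r\Big)^{1/r}\Big\|_{L^s}^r
=\sum_z\int(N_s\alpha_z)^rG_0^\theta\dd\mu.
\]
Let $G$ be given by Lemma~\ref{lem:majorant}. Apply part \ref{it:maj2} of that lemma,
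with $\tau=(1-\theta)t$, to every pair of the system and to $(1,1)$. This produces a new
tame system, whose gauge satisfies
\[
\widetilde D_B\ge D_B^{1-\theta}(G/G_B)^\theta.
\]
In particular $\widetilde D_B\gtrsim D_B$. We have $(1-\theta)/r=1/s$ and
$1/s'-\theta/r=1/r'$. Together with Lemma~\ref{lem:majorant}\ref{it:maj1}, this shows
that on $B$,
\[
G^{\theta/r}D_B^{1/s}\le G_B^{\theta/r}\widetilde D_B^{1/r},\qquad
G_B^{\theta/r}D_B^{1/s'}\lesssim G^{\theta/r}D_B^{1/r'}
\lesssim G^{\theta/r}\widetilde D_B^{1/r'}.
\]
Hence $G^{\theta/r}N_s\alpha\lesssim\widetilde N_r(G^{\theta/r}\alpha)$, where
$\widetilde N_r$ is the maximal operator of the new system. By Lemma~\ref{lem:scalarN}
for that system and H\"older's inequality,
\[
\sum_z\int(N_s\alpha_z)^rG^\theta\dd\mu\lesssim\sum_z\int\alpha_z^rG^\theta\dd\mu
\lesssim\Big\|\Big(\sum_z\alpha_z^r\Big)^{1/r}\Big\|_{L^s}^r.
\]
As $G\ge G_0$, the theorem follows.
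\end{proof}

\section{Change of exponents}\label{sec:exponents}

Let $S:\prod_{j=1}^m(\mc L\otimes\mc V_j)\to L^0(\Omega;\mc V_0)$ be $m$-linear. We say
that $S$ has property $\mathrm P(\vec p)$ if for every $K$ there is a constant $C$ such
that
\[
\|\mb W_0S(\vec f)\|_{L^p}\le C\prod_{j=1}^m\|\mb W_jf_j\|_{L^{p_j}}
\quad\text{for all $\vec f$ and all $W$ with }[W]_{\vec p}\le K.
\]
Suppose that all $n_{ij}$ equal $1$. Then the weights $w_j:=|\mb W_j|$, $j\ge1$, have
product $|\mb W_0|$, every scalar tuple arises in this way, and
$[W]_{\vec p}=[\vec w]_{\vec p}$. So in this case $\mathrm P(\vec q)$ is the hypothesis
\eqref{eq:hyp}.

\begin{proposition}\label{prop:exponents}
Let $\vec p$ and $\vec q$ be admissible. If $S$ has property $\mathrm P(\vec q)$, then it
has property $\mathrm P(\vec p)$. The new constants depend on $S$ only through the old
ones.
\end{proposition}

\begin{proof}
Let $W\in A_{\vec p}(\mc B)$, and normalize $\|\mb W_jf_j\|_{L^{p_j}}=1$. Let $E$ be a set
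of finite measure on which $\mb W_0S(\vec f)$ is bounded. Put
$H:=|\mb W_0S(\vec f)|\ind_E$ and $\lambda:=\|H\|_{L^p}$. By monotone convergence it
suffices to prove $\lambda\lesssim1$, and we may assume that $\lambda>0$.

Put $\tau_0:=q$ and $\tau_j:=q_j'$ for $j\ge1$. Choose $\theta\in(0,1)$ with
$\tau_j\ge(1-\theta)t_j$ for all $j$. We apply Lemma~\ref{lem:majorant} to the system of
$W$, with
\[
G_0:=(H/\lambda)^p+\sum_{j:\,p_j<\infty}|\mb W_jf_j|^{p_j}.
\]
Then $H\le\lambda G^{1/p}$, and $|\mb W_jf_j|\le G^{1/p_j}$ for all $j\ge1$, including
those with $p_j=\infty$.

Define $\widetilde W$ by multiplying $W_{0j}$ by $G^{1/q_j-1/p_j}$ for each $j\ge1$,
leaving the other $W_{ij}$ unchanged. Define $\widetilde W_B$ from $W_B$ and $G_B$ in the
same way. Then
\[
\widetilde{\mb W}_0=\mb W_0G^{1/q-1/p},\qquad
\widetilde{\mb W}_j=\mb W_jG^{1/q_j-1/p_j}\quad(j\ge1).
\]
Thus each $U_j$ in \eqref{eq:systemofW} is multiplied by $G^{1/\tau_j-1/t_j}$. By
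Lemma~\ref{lem:majorant}\ref{it:maj2} and Proposition~\ref{prop:averages}, we have
$[\widetilde W]_{\vec q}\lesssim1$. Moreover $|\widetilde{\mb W}_jf_j|\le G^{1/q_j}$, so
$\|\widetilde{\mb W}_jf_j\|_{L^{q_j}}\lesssim1$. Property $\mathrm P(\vec q)$ now gives
\[
J:=\int H^qG^{1-q/p}\dd\mu\lesssim1.
\]
If $q\le p$, then $G^{1-q/p}\ge(H/\lambda)^{p-q}$, and hence $\lambda^q\le J$. If $q>p$,
H\"older's inequality gives $\lambda^p\le J^{p/q}(\int G\dd\mu)^{1-p/q}$. In both cases
$\lambda\lesssim1$.
\end{proof}

\section{Matrix weighted bounds for multilinear operators}\label{sec:transfer}

In this section we work with the exponents
\[
s:=m+1,\qquad\vec s:=(s,\ldots,s).
\]
The output exponent is then $s'=(m+1)/m$, and $t_j=s'$ for all $0\le j\le m$.

\begin{proposition}\label{prop:transfer}
If $T$ satisfies \eqref{eq:hyp} with $\vec q=\vec s$, then $T_\beta$ has property
$\mathrm P(\vec s)$ for every contraction $\beta$.
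\end{proposition}

The proof needs majorants for the pieces of a function that are summable in $\ell^1$.
Given a matrix weight $U$, we fix a measurable partition $(F_z)_{z\in Z}$ of $\Omega$
such that $\dist(U(x),z)\le1$ for $x\in F_z$. We call the sets $F_z$ the \emph{cells} of
$U$.

\begin{lemma}\label{lem:cells}
Let $(U,t)$ belong to a tame system, let $(F_z)$ be the cells of $U$, and let $g\ge0$
satisfy $\|g\|_{L^s}=1$. There are positive finite functions $\alpha_z$, $z\in Z$, such
that
\[
g\ind_{F_z}\le\alpha_z,\qquad N_s\alpha_z\lesssim\alpha_z,\qquad
\Big\|\sum_{z\in Z}\alpha_z\Big\|_{L^s}\lesssim1.
\]
\end{lemma}

\begin{proof}
Put $\rho_z(x):=e^{\dist(U(x),z)}$ and $\Delta_B(x):=e^{\dist(U(x),U_B)}$. By the triangle
inequality,
\begin{equation}\label{eq:triangle}
\rho_z(x)\le\Delta_B(x)\Delta_B(y)\rho_z(y).
\end{equation}

We first enlarge the system so that its gauge absorbs a small power of $\Delta_B$. By
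Lemma~\ref{lem:RH} we may multiply all exponents of the system by some $1+\varepsilon$.
With $\gamma:=\min(t,\delta)$, we then add the pairs $(U,\gamma)$ and $(U^{-\top},\gamma)$.
These are tame with reference matrices $U_B$ and $U_B^{-\top}$. The resulting system has
the gauge $\widehat D_B=\max(D_B^{1+\varepsilon},\Delta_B^\gamma)$, and therefore
\[
D_B\Delta_B^\eta\le\widehat D_B,\qquad\eta:=\frac{\gamma\varepsilon}{1+\varepsilon}.
\]
Let $\widehat N_s$ be its maximal operator, and put $a:=\eta/\max(s,s')$. For $x,y\in B$,
\eqref{eq:triangle} gives
\[
\rho_z(x)^aD_B(x)^{1/s}D_B(y)^{1/s'}
\le\widehat D_B(x)^{1/s}\widehat D_B(y)^{1/s'}\rho_z(y)^a.
\]
Thus, for all $z\in Z$ and $\alpha\ge0$,
\begin{equation}\label{eq:conjugation}
\rho_z^aN_s\alpha\le\widehat N_s(\rho_z^a\alpha).
\end{equation}

Let $n$ be the size of $U$. Choose $r\in(1,s)$ so close to $1$ that $ar'>4n^2$. Consider
the Banach lattice $X$ of families $\alpha=(\alpha_z)_{z\in Z}$ with the norm
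\[
\|\alpha\|_X:=\Big\|\Big(\sum_{z\in Z}(\rho_z^a|\alpha_z|)^r\Big)^{1/r}\Big\|_{L^s}.
\]
It has three properties.
\begin{itemize}
\item By \eqref{eq:conjugation} and Theorem~\ref{thm:FS} for $\widehat N_s$, the operator
$N_s$ acts boundedly on $X$.
\item By \eqref{eq:growth}, $\sum_z\rho_z^{-ar'}\lesssim1$ pointwise. So H\"older's
inequality in $z$ gives $\|\sum_z|\alpha_z|\|_{L^s}\lesssim\|\alpha\|_X$.
\item The cells are disjoint and $\rho_z\le e$ on $F_z$. So $\|(g\ind_{F_z})_z\|_X\le e^a$.
\end{itemize}
Add to $(g\ind_{F_z})_z$ a family of positive functions of norm at most $1$ in $X$, and
apply \eqref{eq:RdF} in $X$. The resulting family has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $W\in A_{\vec s}(\mc B)$, let $(U_j,s')_{j=0}^m$ be its system, and let $(D_B)$ be
the gauge. For $j\ge1$ let $(F_{j,z})_z$ be the cells of $U_j$. Choose a point $y_{j,z}$
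in each nonempty cell.

\emph{Step 1: Reductions.}
Let $f_j\in\mc L\otimes\mc V_j$. The restrictions of $f_j$ to increasing finite unions of
cells converge to $f_j$ in $L^s$. By \eqref{eq:hyp} with $w_j=1$, the corresponding values
of $T_\beta$ converge in $L^{s'}$. By Fatou's lemma we may therefore assume that each
$f_j$ is supported in finitely many cells.

Put $g_j:=|\mb W_jf_j|$ for $j\ge1$, and normalize $\|g_j\|_{L^s}=1$. By duality it
suffices to prove
\begin{equation}\label{eq:goal}
\int|\mb W_0T_\beta(\vec f)|\,g_0\dd\mu\lesssim1
\qquad\text{whenever $g_0\ge0$ and }\|g_0\|_{L^s}=1.
\end{equation}
For $j\ge1$, let $(\alpha_{j,z})_z$ be given by Lemma~\ref{lem:cells} for $U_j$ and $g_j$.
By \eqref{eq:RdF} on $L^s$, choose a positive $\alpha_0\ge g_0$ with
$N_s\alpha_0\lesssim\alpha_0$ and $\|\alpha_0\|_{L^s}\lesssim1$. We claim that, for every
tuple $\vec z=(z_1,\ldots,z_m)$ indexing nonempty cells,
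\begin{equation}\label{eq:claim}
\int\big|\mb W_0T_\beta(f_1\ind_{F_{1,z_1}},\ldots,f_m\ind_{F_{m,z_m}})\big|\,g_0\dd\mu
\lesssim\int\alpha_0\prod_{j=1}^m\alpha_{j,z_j}\dd\mu.
\end{equation}
Summing \eqref{eq:claim} over $\vec z$ bounds the integral in \eqref{eq:goal} by a
constant times
\[
\int\alpha_0\prod_{j=1}^m\Big(\sum_z\alpha_{j,z}\Big)\dd\mu
\le\|\alpha_0\|_{L^s}\prod_{j=1}^m\Big\|\sum_z\alpha_{j,z}\Big\|_{L^s}\lesssim1.
\]
It remains to prove \eqref{eq:claim}. Fix $\vec z$ and abbreviate $F_j:=F_{j,z_j}$,
$y_j:=y_{j,z_j}$ and $\alpha_j:=\alpha_{j,z_j}$.

\emph{Step 2: A constant change of basis.}
Define $Y\in\Gamma$ by $Y_{ij}:=W_{ij}(y_j)$ for $0\le i<j\le m$. For $0\le j\le m$ put
\[
v_j(x):=\sigma_j(W(x)Y^{-1}),\qquad v_{j,B}:=\sigma_j(W_BY^{-1}).
\]
By Lemma~\ref{lem:algebra}\ref{it:alg2},
\begin{equation}\label{eq:v}
\prod_{j=0}^mv_j=1,\qquad\prod_{j=0}^mv_{j,B}=1,\qquad
v_j^{s'}\le D_B\,v_{j,B}^{s'}\ \text{ on }B.
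\end{equation}
For $j\ge1$ let $\varphi_j:=\pi_j(Y)f_j\ind_{F_j}\in\mc L\otimes\mc V_j$. Since $Y$ is
constant, \eqref{eq:equivariant} gives
\begin{equation}\label{eq:output}
\big|\mb W_0T_\beta(f_1\ind_{F_1},\ldots,f_m\ind_{F_m})\big|
=\big|\pi_0(WY^{-1})T_\beta(\vec\varphi)\big|\le v_0|T_\beta(\vec\varphi)|.
\end{equation}

Let $j\ge1$ and $x\in F_j$. The elements $A:=W(x)Y^{-1}$ and $A':=W(x)W(y_j)^{-1}$ satisfy
$A_{ij}=A'_{ij}$ for $i<j$. As $\dist(U_j(x),U_j(y_j))\le2$, \eqref{eq:systemofW} gives
$\kappa_j(A')\kappa_j(A'^{-1})\le e^4$. By Lemma~\ref{lem:algebra}\ref{it:alg3},
\[
|\varphi_j(x)|\le\|\pi_j(A^{-1})\|\,g_j(x)=\kappa_j(A)g_j(x)\le e^4v_j(x)\alpha_j(x).
\]
The resulting bound on $|\varphi_j|$ also holds outside $F_j$, where $\varphi_j$ vanishes.

Each coordinate of $T_\beta(\vec\varphi)$ is a sum of boundedly many terms $T(\vec h)$,
where $h_j$ is a coordinate of $\varphi_j$. Put $\Pi:=\prod_{i=0}^m\alpha_i$. In view of
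\eqref{eq:output} and $g_0\le\alpha_0$, the claim \eqref{eq:claim} follows once we show
that
\begin{equation}\label{eq:scalarclaim}
\int|T(\vec h)|\,v_0\alpha_0\dd\mu\lesssim\int\Pi\dd\mu
\qquad\text{whenever $h_j\in\mc L$ and }|h_j|\le v_j\alpha_j.
\end{equation}

\emph{Step 3: The scalar weights.}
For $0\le j\le m$ put
\[
\omega_j:=v_j\alpha_j\Pi^{-1/s}.
\]
Since $s=m+1$, we have $\prod_{j=0}^m\omega_j=1$. Hence the weights $w_j:=\omega_j^{-1}$,
$j\ge1$, have product $w=\omega_0$, and
\[
[\vec w]_{\vec s}=\sup_B\prod_{j=0}^m\av{\omega_j}_{s',B}.
\]
Define $\alpha_{i,B}$ by \eqref{eq:A1}. We have $s'/s=1/m$ and $s'-1/m=1$. So
\eqref{eq:v} and \eqref{eq:A1} show that on $B$,
\[
\omega_j^{s'}=v_j^{s'}\alpha_j\prod_{i\ne j}\alpha_i^{-1/m}
\lesssim v_{j,B}^{s'}\,D_B^{1-1/s}\alpha_j\prod_{i\ne j}\alpha_{i,B}^{-1/m}.
\]
Averaging over $B$ gives
\[
\av{\omega_j^{s'}}_B\lesssim v_{j,B}^{s'}\,\alpha_{j,B}\prod_{i\ne j}\alpha_{i,B}^{-1/m}.
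\]
The product of the right-hand sides over $0\le j\le m$ equals $1$. Thus
$[\vec w]_{\vec s}\lesssim1$, uniformly in $\vec z$.

If $|h_j|\le v_j\alpha_j$, then $|w_jh_j|\le\Pi^{1/s}$. Also
$v_0\alpha_0=w\Pi^{1/s}$. By H\"older's inequality and \eqref{eq:hyp},
\[
\int|T(\vec h)|\,v_0\alpha_0\dd\mu\le\|wT(\vec h)\|_{L^{s'}}\|\Pi^{1/s}\|_{L^s}
\lesssim\|\Pi^{1/s}\|_{L^s}^{m+1}=\int\Pi\dd\mu.
\]
This is \eqref{eq:scalarclaim}, and the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For \ref{it:B1}, let $(D_B)$ be the gauge of the system of $W$, and put
$g_j:=|\mb W_jf_j|$. By \eqref{eq:pointwise},
\[
\mc M_W(\vec f)\lesssim\sup_B\ind_B\,D_B^{1/p}\prod_{j=1}^m\bav{D_B^{1/p_j'}g_j}_B
\le\prod_{j=1}^mN_{p_j}g_j.
\]
For $p_j=\infty$ we have set
$N_\infty g:=\sup_B\ind_B\av{D_Bg}_B\lesssim\|g\|_{L^\infty}$. H\"older's inequality and
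Lemma~\ref{lem:scalarN} finish the proof.

For \ref{it:B2}, apply Proposition~\ref{prop:exponents} with all $n_{ij}$ equal to $1$.
It shows that $T$ satisfies \eqref{eq:hyp} with $\vec s$ in place of $\vec q$, for another
increasing function. By Proposition~\ref{prop:transfer}, $T_\beta$ has property
$\mathrm P(\vec s)$. A second application of Proposition~\ref{prop:exponents} gives
$\mathrm P(\vec p)$.
\end{proof}

For Theorem~\ref{thm:A} we use the main theorem of Li, Martikainen and Vuorinen, in the
following form.

\begin{theorem}[\cite{LMV21}]\label{thm:LMV}
Let $T$ be an $m$-linear $\ell$-parameter Calder\'on--Zygmund operator and let $\vec q$ be
admissible. Then
$\|wT(\vec h)\|_{L^q}\le C\prod_j\|w_jh_j\|_{L^{q_j}}$ for all scalar weights with
$[\vec w]_{\vec q}<\infty$ relative to $\mc R$. The constant depends on the weights only
through an upper bound for $[\vec w]_{\vec q}$.
\end{theorem}

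\begin{proof}[Proof of Theorem~\ref{thm:A}]
The basis $\mc R$ is regular by Section~\ref{sub:rectangles}. We take for $\beta$ the
tensor product, as in Example~\ref{ex:contractions}. The implication
\ref{it:A3}$\Rightarrow$\ref{it:A2} is Theorem~\ref{thm:B}\ref{it:B1}. The implication
\ref{it:A3}$\Rightarrow$\ref{it:A1} follows from Theorem~\ref{thm:B}\ref{it:B2} and
Theorem~\ref{thm:LMV}. Since the maximal operator dominates every averaging operator,
\ref{it:A2} implies \ref{it:A3}.

Finally, assume \ref{it:A1}. For each $i$ fix a function in $C_c^\infty(\R^{d_i})$ that
equals $1$ on the unit cube. For $R=I_1\times\cdots\times I_\ell$, let $\psi_R$ be the
tensor product of these functions, translated and dilated to the cubes $I_i$. Put
\[
T^R(\vec h):=\psi_R\prod_{j=1}^m\frac1{|R|}\int\psi_Rh_j\dd x.
\]
Each $T^R$ is a tensor product of one-parameter Calder\'on--Zygmund operators whose
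constants do not depend on $R$. The kernel, cancellation and boundedness conditions of
\cite{LMV21} hold uniformly for such tensor products, and they are preserved under
absolutely convergent sums. So $T^c:=\sum_Rc_RT^R$ is an $\ell$-parameter
Calder\'on--Zygmund operator for every $c\in\ell^1(\mc R)$.

Let $\mathrm n(c)$ be the best constant in \ref{it:A1} for $T^c$. The function $\mathrm n$
is finite and homogeneous, and it satisfies a quasi-triangle inequality. For bounded
$\vec f$, the value $\widetilde{T^c}(\vec f)(x)$ depends continuously on $c$. So $\mathrm n$
is lower semicontinuous, by Fatou's lemma. Baire's theorem shows that $\mathrm n$ is
bounded on some ball of $\ell^1(\mc R)$, and hence on the unit ball. In particular, the
operators $T^R$ satisfy \ref{it:A1} with a common constant.

If the $f_j$ are bounded and supported in $R$, then
$\widetilde{T^R}(\vec f)=\bigotimes_j\av{f_j}_R$ on $R$. Thus the averaging operators are
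uniformly bounded on bounded functions. Every $f_j\in L^{p_j}_{W_j}$ is integrable over
$R$, so truncation and Fatou's lemma extend this bound to all $\vec f$. This proves
\ref{it:A3}.
\end{proof}

\begin{remark}
The same proof gives Theorem~\ref{thm:A} for every contraction, with $T_\beta$ and
$\mc M_W$ in \ref{it:A1} and \ref{it:A2}. In particular, it holds for products of
matrix-valued functions with the weights of Example~\ref{ex:contractions}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:B}\ref{it:B2} also covers maximal operators. Let $(T^k)_{k\ge1}$ be
$m$-linear operators such that $\sup_k|T^k(\vec h)|$ satisfies \eqref{eq:hyp}. For every
measurable choice $k(x)$, the operator $\vec h\mapsto T^{k(x)}(\vec h)(x)$ is $m$-linear and
satisfies \eqref{eq:hyp} with the same $\phi$. Hence
$\sup_k|\mb W_0T^k_\beta(\vec f)|$ satisfies the matrix weighted bounds.
\end{remark}

\end{document}
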